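\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eb}{\overline{e}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Rid}{Rid}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title{Near Points and the Directrix over Imperfect Residue Fields.}
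\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions in which Hironaka's theorem on near points and the
directrix extends to imperfect residue fields, once the Hilbert--Samuel function
is refined by the ridge. In residue characteristic $p$, a point of a permissible
blowing up at which neither invariant drops lies on the projectivized directrix,
provided the dimension is at most $3p-2$ for odd $p$, or at most six for $p=2$.
Both bounds are optimal. In particular, the theorem holds for all Noetherian
schemes of dimension at most six, of equal or mixed characteristic, and fails in
dimension seven. Two dimensions above the bound, no refinement with values in a
well ordered set has this property.
\end{abstract}

\tableofcontents

\section{Introduction.}

An algorithm for resolving singularities must locate the points of a blowing up
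where the singularity has not improved. In residue characteristic zero, H.~Hironaka
\cite{H1} confined these points to a linear space attached to the tangent cone,
the directrix. This result underlies the use of maximal contact and of
characteristic polyhedra. It fails over imperfect residue fields, which occur at
the nonclosed points of every variety of positive characteristic.

We first fix the setting. Let $\X$ be a locally Noetherian scheme, $x\in\X$, and
let $D\ni x$ be a permissible center: $D$ is regular, nowhere dense, and $\X$ is
normally flat along $D$. Let $\pi:\X'\to\X$ be the blowing up along $D$, let
$x'\in\pi^{-1}(x)$, and set $\delta:=\mathrm{tr.deg}_{k(x)}k(x')$. The Hilbert
functions of a Noetherian local ring $(A,\m)$ are
\[
H^{(0)}_A(\nu):=\dim_{A/\m}\m^\nu/\m^{\nu+1},\qquad
H^{(i+1)}_A(\nu):=\sum_{\mu\leq\nu}H^{(i)}_A(\mu).
\]
By B.~Bennett, Hironaka and B.~Singh \cite{Be,H3,S}, we have
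\[
H^{(\delta)}_{\OO_{\X',x'}}\leq H^{(0)}_{\OO_{\X,x}}.
\]
The point $x'$ is {\it near} $x$ if equality holds.

The tangent cone $C_x\X\subseteq T_x\X$ contains its {\it ridge} $\Rid_x\X$, the
group scheme of translations which preserve it. The {\it directrix} $\Dir_x\X$ is
the largest linear subspace contained in the ridge. We write
\[
e_x:=\dim\Dir_x\X\ \leq\ \eb_x:=\dim\Rid_x\X\ \leq\ \dim\OO_{\X,x}.
\]
The fiber $\pi^{-1}(x)$ is contained in $\PP(T_x\X/T_xD)$. We say that $x'$
{\it lies on the directrix} if $x'\in\PP(\Dir_x\X/T_xD)$.

\smallskip

Near points lie on the directrix when $k(x)$ is perfect. For an arbitrary residue
field of characteristic $p>0$, Hironaka \cite{H2,H3} reduced the question to the
study of certain additive group schemes, which T.~Oda \cite{O} described by means
of differential operators. By work of Hironaka and H.~Mizutani \cite{H2,Mi}, near
points lie on the directrix in dimension at most $2p-2$, and there are
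counterexamples in dimension $2p-1$. This is the origin of the characteristic
assumption in \cite{CJS} Theorem 3.14.

One may hope to remove the exceptional points by refining the invariant. At a near
point, one has $\eb_{x'}+\delta\leq\eb_x$, see \cite{H3}, \cite{CPS} and
\cite{CJS} Theorem 3.10. We call $x'$ {\it ridge-near} $x$ if it is near $x$ and
$\eb_{x'}+\delta=\eb_x$. B.~Dietel \cite{D} introduced refined additive group
schemes for studying these points. He proved that ridge-near points lie on the
directrix in dimension at most $\max\{5,2p-1\}$. To our knowledge, the range of
validity of this statement has remained open. We determine it for every $p$. Let
\[
d_p:=3p-2\quad\text{if $p$ is odd},\qquad d_2:=6.
\]

\begin{thm}\label{main}
With notations as above, assume that $k(x)$ has characteristic $p>0$ and that
$\eb_x-e_x\leq d_p$. If $x'$ is near $x$ and does not lie on the directrix, then
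\[
\eb_{x'}+\delta\leq\eb_x-2.
\]
In particular, if $\dim\OO_{\X,x}\leq d_p$, every ridge-near point lies on the
directrix.
\end{thm}

The scheme $\X$ may have mixed characteristic and arbitrary embedding dimension,
and $[k(x):k(x)^p]$ may be infinite. By a {\it near sequence}, we mean a finite or
infinite sequence of local permissible blowing ups
\begin{equation}\label{seq}
(\X_0,x_0)\leftarrow(\X_1,x_1)\leftarrow(\X_2,x_2)\leftarrow\cdots
\end{equation}
in which each $x_{i+1}$ is near $x_i$. Its $i$-th step {\it leaves the directrix}
if $x_{i+1}$ does not lie on the directrix of $\X_i$ at $x_i$.

\begin{cor}\label{finite}
A near sequence of residue characteristic $p>0$ with
$\dim\OO_{\X_0,x_0}\leq d_p$ leaves the directrix at most $d_p/2$ times.
\end{cor}

The bound $d_p$ cannot be improved, even if the dimension of the ridge is replaced
by the isomorphism class of the geometric tangent cone.

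\begin{thm}\label{sharp}
For every prime $p$, there exist a hypersurface singularity $(\X,x)$ of dimension
$d_p+1$ and residue characteristic $p$, and a closed point $x'$ of its blowing up
along $x$, such that:
\begin{itemize}
\item[(i)] $x'$ is ridge-near $x$ and does not lie on the directrix;
\item[(ii)] $C_{x'}\X'\simeq C_x\X\times_{k(x)}k(x')$.
\end{itemize}
One may take $\X$ essentially of finite type over $\F_p$, or flat and essentially
of finite type over $\Z$.
\end{thm}

One could still look for an invariant which sees more than the tangent cone. Our
last result rules this out from the next dimension on.

\begin{thm}\label{infinite}
For every prime $p$, there exists a near sequence of integral hypersurface
singularities of dimension $d_p+2$, essentially of finite type over $\F_p$, which
leaves the directrix infinitely many times.

Consequently, let $\iota$ be any function from these singularities to a well
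ordered set, such that $\iota(x')\leq\iota(x)$ at near points of permissible
blowing ups. Then $\iota(x')=\iota(x)$ for some near point $x'$ which does not lie
on the directrix.
\end{thm}

\begin{rem}
Theorems \ref{sharp} and \ref{infinite} extend to all higher dimensions by taking
products with an affine space. Theorem \ref{infinite} concerns arbitrary
permissible centers, so it does not obstruct an algorithm which selects its
centers. We do not know whether its conclusion holds in the one remaining
dimension $d_p+1$ (Question \ref{question}).
\end{rem}

\subsection{Plan of the article and of the proof of Theorem \ref{main}.}

Section 2 states the classical results which we use, and reduces the problem to a
cone $C$ over $k:=k(x)$ and a point $\xi\in C$. The ridge of $C$ is cut out by
additive forms $\sigma=\sum_j\lambda_jX_j^q$, where $q$ is a power of $p$.

In section 3, we expand the coefficients $\lambda_j$ in Taylor series
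$T(\lambda_j)$ with respect to a $p$-basis of $k$. Let $a_j$ be the coordinates of
$\xi$, and consider
\[
g_\sigma:=\sum_ja_j^q\,T(\lambda_j).
\]
At a near point, this series has order at least $q$. Unless the ridge loses two
dimensions, its part of degree $q$ is additive (Proposition \ref{additive}). The
use of differential operators on $k$ follows Oda \cite{O}. The connection between
ridge-near points and additive initial forms is due to Dietel \cite{D}; we give a
direct proof of the version needed here.

In section 4, we bound from below the number of terms in such a sum, using the
$p$-adic digits of a leading exponent (Lemma \ref{rank}). On the other hand, if
$\xi$ is not on the directrix, linear elimination produces a nontrivial sum with
at most $\eb_x-e_x+1$ terms. Theorem \ref{main} follows by comparing the two
bounds. No classification of additive group schemes is required.

Section 5 contains the examples. They realize equality in Lemma \ref{rank}, and
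are variants of those of Hironaka and Mizutani.

\section{Cones and near points.}

\subsection{Ridge and directrix.}

Let $k$ be a field of characteristic $p>0$, $S:=k[X_1,\ldots,X_n]$, and let
$I\subsetneq S$ be a homogeneous ideal with cone $C:=\Spec(S/I)$. There is a
smallest subspace $W(I)\subseteq S_1$ such that $I$ is generated by
$I\cap k[W(I)]$. Its zero locus is $\Dir C$. The ridge is the functor on
$k$-algebras
\[
(\Rid C)(A):=\{z\in A^n:\ f(X+z)\in I\otimes_kA\ \text{ for every } f\in I\}.
\]
Its formation commutes with field extensions. An {\it additive form} is a
polynomial $\sum_j\lambda_jX_j^q$ with $q=p^i$, $i\geq0$.

\begin{prop}\label{giraud}\textbf{(Giraud \cite{G1,G2}).}
The ridge of $C$ is the closed subgroup scheme defined by algebraically independent
additive forms $\sigma_1,\ldots,\sigma_\tau$. These can be chosen so that
$U:=k[\sigma_1,\ldots,\sigma_\tau]$ is the smallest subalgebra of $S$ which is
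generated by additive forms and satisfies $I=(I\cap U)S$.
\end{prop}

We write $q_i:=\deg\sigma_i$. The subspace $W(I)$ is then the smallest one with
$U\subseteq k[W(I)]$. Over an algebraically closed field $K\supseteq k$, we have
$\sigma_i=L_i^{q_i}$ for linearly independent linear forms $L_1,\ldots,L_\tau$.
Hence $\dim\Rid C=n-\tau$, and the additive map
\begin{equation}\label{surj}
\boldsymbol{\sigma}:=(\sigma_1,\ldots,\sigma_\tau):K^n\longrightarrow K^\tau
\end{equation}
is surjective, with kernel $(\Rid C)(K)$.

\subsection{Reduction to a point of a cone.}

\begin{nota}\label{cone}
Let $\X,D,x,x'$ be as in the introduction, with $k:=k(x)$ of characteristic $p>0$.
Let $P\subset\OO_{\X,x}$ be the ideal of $D$ and $s:=\dim\OO_{D,x}$. We take
\[
S:=\mathrm{Sym}_k(P\otimes k),\qquad S/I:=\gr_P(\OO_{\X,x})\otimes k.
\]
Then $F:=\pi^{-1}(x)=\Proj(S/I)$, and $x'$ corresponds to a homogeneous prime
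$\xi\supseteq I$ with $\dim S/\xi=\delta+1$. The order function of the regular
local ring $S_\xi$ is denoted by $\ord_\xi$, and initial forms by $\ini_\xi$. We
let $\tau_\xi$ be the codimension in $\Spec\gr(S_\xi)$ of the ridge of the tangent
cone of $C$ at $\xi$.
\end{nota}

\begin{prop}\label{classical}\textbf{(Bennett, Hironaka).}
With notations as above:
\begin{itemize}
\item[(i)] There is a linear isomorphism $C_x\X\simeq C\times T_xD$ which is
compatible with the projections to $C$.
\item[(ii)] We have $H^{(\delta+2)}_{\OO_{C,\xi}}\leq H^{(1)}_{\OO_{C,0}}$.
\item[(iii)] The forms $f\in S$ with $\ord_\xi f=\deg f$ span a subalgebra
$U(\xi)$ which is generated by additive forms. If $x'$ is near $x$, then
$I=(I\cap U(\xi))S$.
\end{itemize}
\end{prop}

Statement (i) is the criterion for normal flatness in \cite{H1} chapter II, and
(ii) is the inequality of \cite{Be}. Statement (iii) is proved in \cite{H2} and
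\cite{H3}; see also \cite{G2}.

By (i), the point $x'$ lies on the directrix if and only if $\xi\in\Dir C$, and
\begin{equation}\label{dims}
\eb_x=n-\tau+s,\qquad \eb_x-e_x=\dim W(I)-\tau.
\end{equation}
If $x'$ is near $x$, then (iii) and the minimality of $U$ give $U\subseteq U(\xi)$,
that is,
\begin{equation}\label{order}
\ord_\xi\sigma_i=q_i,\qquad 1\leq i\leq\tau.
\end{equation}

\begin{lem}\label{reduction}
If $x'$ is near $x$, then $\eb_{x'}+\delta\leq\eb_x-(\tau_\xi-\tau)$.
\end{lem}

\begin{proof}
Let $(A,\m)$ be a Noetherian local ring and $y\in\m$. Then
\[
H^{(1)}_{A/y}(\nu)=\ell(A/\m^{\nu+1})-\ell(A/(\m^{\nu+1}:y))\geq H^{(0)}_A(\nu).
\]
If equality holds for every $\nu$, then $(\m^{\nu+1}:y)=\m^\nu$ for every $\nu$.
In this case $y$ has order one and $\gr(A/y)=\gr(A)/(\ini y)$.

The ideal $P\OO_{\X',x'}$ is principal, so $F$ is defined at $x'$ by $s+1$
equations. Moreover $\OO_{C,\xi}$ is the localization of a polynomial ring in one
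variable over $\OO_{F,x'}$ at the extension of the maximal ideal. Thus the graded
rings of $\OO_{C,\xi}$ and $\OO_{F,x'}$ differ only by a field extension. Together
with Proposition \ref{classical}(i)(ii), this gives
\[
H^{(\delta+1)}_{\OO_{\X',x'}}\leq H^{(\delta+s+2)}_{\OO_{F,x'}}
=H^{(\delta+s+2)}_{\OO_{C,\xi}}\leq H^{(s+1)}_{\OO_{C,0}}=H^{(1)}_{\OO_{\X,x}}.
\]
The two ends are equal, so equality holds for each of the $s+1$ successive
quotients. Therefore $C_{x'}F$ is the intersection of $C_{x'}\X'$ with a linear
subspace $L$ of codimension $s+1$. Its ridge contains $L\cap\Rid_{x'}\X'$. Since
$\dim S_\xi=n-\delta-1$, we obtain
\[
n-\delta-1-\tau_\xi=\dim\Rid_{x'}F\geq\eb_{x'}-s-1.
\]
We conclude by (\ref{dims}).
\end{proof}

\section{Taylor expansion at a near point.}

We keep Notation \ref{cone} and assume that $x'$ is near $x$. Let $K$ be an
algebraic closure of $k(\xi)$, and let $a_j\in K$ be the image of $X_j$.

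\subsection{Expansion with respect to a $p$-basis.}

Fix a $p$-basis $B$ of $k$ and variables $t=(t_b)_{b\in B}$. For a power $q$ of
$p$, we write $t^{[q]}:=(t_b^q)_{b\in B}$. A multi-index
$\alpha\in\N^{(B)}$ is {\it $q$-reduced} if $\alpha_b<q$ for every $b$. The
$q$-reduced monomials in $B$ form a basis of $k$ over $k^q$. Hence there is a
homomorphism of $k^q$-algebras
\[
T_q:k\longrightarrow k[t]/(t^{[q]}),\qquad b\mapsto b+t_b,
\]
and it induces an isomorphism
\begin{equation}\label{tensor}
k\otimes_{k^q}K\ \simeq\ K[t]/(t^{[q]}),\qquad\lambda\otimes c\mapsto c\,T_q(\lambda).
\end{equation}
The maps $T_q$ are compatible. They define a ring homomorphism
\[
T:k\longrightarrow k[[t]],\qquad
T(\lambda)=\sum_\alpha \partial^{(\alpha)}(\lambda)\,t^\alpha.
\]
Here and below, power series have finitely many monomials in each degree. We
extend $T$ to
\[
\Phi:S\longrightarrow K[[t,Z_1,\ldots,Z_n]],\qquad X_j\mapsto a_j+Z_j.
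\]
The constant term of $\Phi(f)$ is $f(a)$, so $\Phi$ extends to a local homomorphism
on $S_\xi$. For $f\neq0$, let $f^*$ be the homogeneous part of lowest degree of
$\Phi(f)$. This makes sense by the next lemma.

\begin{lem}\label{embedding}
The map $\Phi$ identifies $\gr(S_\xi)\otimes_{k(\xi)}K$ with the subalgebra of
$K[t,Z]$ generated by a finite dimensional space of linear forms. It sends
$\ini_\xi f$ to $f^*$.
\end{lem}

\begin{proof}
The module $\Omega_{S_\xi/\F_p}$ is free on the $db$ and the $dX_j$. The linear
part of $\Phi(f)$ is the value of $df$ at $\xi$, with $db$ and $dX_j$ replaced by
$t_b$ and $Z_j$. The field $k(\xi)$ is separable over $\F_p$, so the map
\[
\xi S_\xi/\xi^2S_\xi\longrightarrow\Omega_{S_\xi/\F_p}\otimes k(\xi)
\]
is injective (\cite{Ma} Theorems 25.2 and 26.9). Since $S_\xi$ is regular, the
lemma follows by taking symmetric algebras.
\end{proof}

\begin{defn}\label{series}
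For an additive form $\sigma=\sum_j\lambda_jX_j^q$, we set
\[
g_\sigma:=\Phi(\sigma)|_{Z=0}=\sum_ja_j^q\,T(\lambda_j)\in K[[t]].
\]
The homogeneous part of degree $q$ of $g_\sigma$ is denoted by $\sigma^\circ$.
\end{defn}

We have $\Phi(\sigma)=g_\sigma+\sum_jT(\lambda_j)Z_j^q$. By (\ref{order}) and Lemma
\ref{embedding}, it follows that
\begin{equation}\label{star}
\ord g_{\sigma_i}\geq q_i,\qquad
\sigma_i^*=\sigma_i(Z)+\sigma_i^\circ(t),\qquad 1\leq i\leq\tau.
\end{equation}

\subsection{The tangent cone at $\xi$.}

Only finitely many variables $t_b$, say $N$, occur in the subalgebra of Lemma
\ref{embedding}. In this subsection, $t$ stands for these $N$ variables. Choose
nonzero homogeneous generators $f_1,\ldots,f_l\in I\cap U$ of $I$, and write
$f_j=P_j(\sigma_1,\ldots,\sigma_\tau)$.

\begin{lem}\label{standard}
The ideal of the tangent cone of $C$ at $\xi$ is generated by
$\ini_\xi f_1,\ldots,\ini_\xi f_l$. Moreover
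$f_j^*=P_j(\sigma_1^*,\ldots,\sigma_\tau^*)$.
\end{lem}

\begin{proof}
By (\ref{star}), the forms $t,\sigma_1^*,\ldots,\sigma_\tau^*$ generate an ideal of
height $N+\tau$. Hence the $\sigma_i^*$ form a regular sequence, and so do the
$\ini_\xi\sigma_i$ by Lemma \ref{embedding}. The graded homomorphism
\[
U\longrightarrow\gr(S_\xi),\qquad\sigma_i\mapsto\ini_\xi\sigma_i
\]
is therefore injective and flat. By injectivity, it sends each nonzero form $f$ to
$\ini_\xi f$. This proves the second statement.

By flatness, the relations between the $\ini_\xi f_j$ are generated by the images
of the homogeneous relations between the $f_j$ in $U$. The latter are also
relations in $S_\xi$. Now let $0\neq f=\sum_jh_jf_j\in IS_\xi$, and put
$\mu:=\min_j(\ord_\xi h_j+\deg f_j)$. If $\mu<\ord_\xi f$, the terms of order
$\mu$ give a relation between the $\ini_\xi f_j$. Subtracting a lift of this
relation from $(h_j)_j$ increases $\mu$. After finitely many steps we have
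$\mu=\ord_\xi f$, and then $\ini_\xi f$ belongs to the ideal generated by the
$\ini_\xi f_j$.
\end{proof}

\begin{prop}\label{additive}
We have $\tau_\xi\geq\tau$. If $\tau_\xi\leq\tau+1$, then every $\sigma_i^\circ$ is
an additive form in $t$, possibly zero.
\end{prop}

\begin{proof}
Let $I^*:=(f_1^*,\ldots,f_l^*)\subset K[t,Z]$, and let
$\Lambda\subseteq K^N\times K^n$ be the group of translations preserving $I^*$. By
Lemmas \ref{embedding} and \ref{standard}, $\Lambda$ is a linear subspace of
codimension $\tau_\xi$.

Write $\boldsymbol{\sigma}^\circ:=(\sigma_1^\circ,\ldots,\sigma_\tau^\circ)$. By
(\ref{surj}), we may choose for each $t_1\in K^N$ a point $z(t_1)\in K^n$ with
$\boldsymbol{\sigma}(z(t_1))=\boldsymbol{\sigma}^\circ(t_1)$. By (\ref{star}) and
Lemma \ref{standard},
\[
f_j^*(t_1,Z)=f_j(Z+z(t_1)),\qquad 1\leq j\leq l.
\]
Let $(t_0,z_0)\in\Lambda$. We have $f_j^*(t+t_0,Z+z_0)\in I^*$. Substituting
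$t=t_1$, we get
\[
f_j(Z+z_0+z(t_0+t_1))\in\bigl(f_1(Z+z(t_1)),\ldots,f_l(Z+z(t_1))\bigr)
\]
for every $j$. Thus $z_0+z(t_0+t_1)-z(t_1)\in(\Rid C)(K)$. Applying
$\boldsymbol{\sigma}$ gives
\begin{equation}\label{key}
\boldsymbol{\sigma}(z_0)+\boldsymbol{\sigma}^\circ(t_0+t_1)
=\boldsymbol{\sigma}^\circ(t_1),\qquad(t_0,z_0)\in\Lambda,\ t_1\in K^N.
\end{equation}

Taking $t_0=0$ in (\ref{key}) shows that $\Lambda\cap(\{0\}\times K^n)$ has
dimension at most $n-\tau$. The projection $\Lambda'\subseteq K^N$ of $\Lambda$
therefore satisfies
\[
N\geq\dim\Lambda'\geq(N+n-\tau_\xi)-(n-\tau)=N-(\tau_\xi-\tau).
\]
In particular $\tau_\xi\geq\tau$. Taking $t_1=0$ in (\ref{key}) gives
$\boldsymbol{\sigma}(z_0)=-\boldsymbol{\sigma}^\circ(t_0)$, whence
\begin{equation}\label{partial}
\boldsymbol{\sigma}^\circ(t_0+t_1)=
\boldsymbol{\sigma}^\circ(t_0)+\boldsymbol{\sigma}^\circ(t_1),
\qquad t_0\in\Lambda',\ t_1\in K^N.
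\end{equation}

Assume that $\tau_\xi\leq\tau+1$. Then $K^N=\Lambda'\oplus\Lambda''$ with
$\dim\Lambda''\leq1$. The restriction of $\sigma_i^\circ$ to $\Lambda''$ is
additive, since it is homogeneous of degree a power of $p$ in at most one
variable. By (\ref{partial}), $\sigma_i^\circ$ is an additive function on $K^N$.
Since $K$ is infinite, it is a linear combination of the $t_b^{q_i}$.
\end{proof}

\section{A rank estimate, proof of Theorem \ref{main}.}

\subsection{The rank estimate.}

\begin{defn}
The weight $\mathrm{wt}(\alpha)$ of a multi-index $\alpha$ is the number of
multi-indices $\beta\leq\alpha$ (componentwise) such that
$\binom{\alpha}{\beta}\not\equiv0\bmod p$.
\end{defn}

By Lucas' theorem, $\mathrm{wt}(\alpha)=\prod(d+1)$, where $d$ runs through the
base $p$ digits of all components of $\alpha$. The same products occur in
S.~D.~Berman's computation of the minimum distance of powers of the radical in a
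modular group algebra \cite{Ber}. The next lemma is an analogue for the rank of a
tensor in (\ref{tensor}).

\begin{lem}\label{rank}
Let $q$ be a power of $p$, let $\lambda_1,\ldots,\lambda_\rho\in k$ and
$c_1,\ldots,c_\rho\in K$. Assume that
\[
\sum_{i=1}^\rho c_i\,T_q(\lambda_i)=\sum_{\alpha\ q\text{-reduced}}g_\alpha t^\alpha
\]
is nonzero. Then $\rho\geq\mathrm{wt}(\alpha)$ for some $\alpha$ with
$g_\alpha\neq0$.
\end{lem}

\begin{proof}
We have $g_\alpha=\sum_ic_i\partial^{(\alpha)}(\lambda_i)$. Apply to the $c_i$ a
$k$-linear form $K\to k$ which does not kill all the $g_\alpha$. This replaces the
set $\{\alpha:g_\alpha\neq0\}$ by a nonempty subset, so we may assume that
$c_i\in k$.

The elements $c_i,\lambda_i$ lie in $k^q(B_0)$ for a finite subset
$B_0\subseteq B$, and only the variables indexed by $B_0$ occur below. Let $\prec$
be a lexicographical ordering on $\N^{B_0}$, and let $\alpha$ be the smallest
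multi-index with $g_\alpha\neq0$.

Introduce two sets of variables $t',t''$, and work in
$k[t',t'']/({t'}^{[q]},{t''}^{[q]})$. For $\lambda\in k$, we have
\[
T_q(\lambda)(t'')=\sum_{\mu\ q\text{-reduced}}
T_q(\partial^{(\mu)}\lambda)(t')\,(t''-t')^\mu.
\]
Indeed, both sides are homomorphisms of $k^q$-algebras which send $b$ to
$b+t''_b$. It follows that
\begin{equation}\label{kernel}
\sum_{i=1}^\rho T_q(c_i)(t')\,T_q(\lambda_i)(t'')
=\sum_{\mu\ q\text{-reduced}}T_q(g_\mu)(t')\,(t''-t')^\mu.
\end{equation}
For $q$-reduced $\beta,\gamma$, let $M_{\beta,\gamma}$ be the coefficient of
${t'}^\beta{t''}^\gamma$ in (\ref{kernel}). The left hand side shows that the
matrix $M$ has rank at most $\rho$.

On the right hand side, a monomial ${t'}^\beta{t''}^\gamma$ coming from the term of
index $\mu$ has $\beta+\gamma\geq\mu$ componentwise. By the choice of $\alpha$, we
get
\[
M_{\beta,\gamma}=0\ \text{ if }\beta+\gamma\prec\alpha,\qquad
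M_{\beta,\gamma}=(-1)^{|\beta|}\binom{\alpha}{\beta}g_\alpha\
\text{ if }\beta+\gamma=\alpha.
\]
Let $\beta,\beta'$ run through the multi-indices counted by $\mathrm{wt}(\alpha)$.
The entry $M_{\beta,\alpha-\beta'}$ is zero if $\beta\prec\beta'$ and nonzero if
$\beta=\beta'$. So $M$ has an invertible triangular submatrix of size
$\mathrm{wt}(\alpha)$.
\end{proof}

\begin{lem}\label{digits}
If $\alpha$ is $q$-reduced and $|\alpha|\geq q+1$, then
$\mathrm{wt}(\alpha)\geq d_p+2$.
\end{lem}

\begin{proof}
The assumptions force $q\geq p$. A digit $d$ contributes at most $dq/p$ to
$|\alpha|$, so the sum of all digits is at least $p+1$. For $p=2$, there are at
least three nonzero digits, and $\mathrm{wt}(\alpha)\geq8$.

Let $p$ be odd. We minimize $\prod(d+1)$ over families of integers
$0\leq d\leq p-1$ with sum at least $p+1$. We may assume that the sum equals $p+1$.
If $0<d\leq d'<p-1$, replacing $(d,d')$ by $(d-1,d'+1)$ decreases the product. So
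at the minimum, at most one member differs from $0$ and $p-1$. The nonzero members
are then $p-1$ and $2$, and the product is $3p$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and of Corollary \ref{finite}.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x'$ be near $x$ and not on the directrix, and suppose that
$\eb_{x'}+\delta\geq\eb_x-1$. We will show that $\eb_x-e_x\geq d_p+1$. By Lemma
\ref{reduction}, we have $\tau_\xi\leq\tau+1$.

Let $m:=\dim W(I)$. Since $\xi\notin\Dir C$, the $k$-linear evaluation map
$W(I)\to K$ is nonzero. Choose the coordinates so that
$W(I)=\langle X_1,\ldots,X_m\rangle$ and, for some $h\geq1$,
\[
a_1,\ldots,a_h\ \text{are linearly independent over }k,\qquad
a_{h+1}=\cdots=a_m=0.
\]
We apply section 3 in these coordinates. Let $q:=\max_iq_i$, and let
\[
V:=\sum_{i=1}^\tau k\,\sigma_i^{q/q_i}\ \subseteq\
\bigoplus_{j=1}^mkX_j^q\simeq k^m.
\]
Since the $L_i$ are linearly independent, $\dim V=\tau$. By (\ref{dims}), $V$ has
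codimension $c:=\eb_x-e_x$ in $k^m$.

By (\ref{star}) and Proposition \ref{additive}, $g_{\sigma_i}$ is the sum of an
additive form of degree $q_i$ and a series of order greater than $q_i$. The map
$f\mapsto\Phi(f)|_{Z=0}$ is a ring homomorphism. Raising to the power $q/q_i$ and
taking linear combinations, we obtain for every $\sigma\in V$:
\begin{equation}\label{high}
\text{each $q$-reduced monomial $t^\alpha$ occurring in $g_\sigma$ has }
|\alpha|\geq q+1.
\end{equation}

Let $V'\subseteq k^h$ be the projection of $V$ on the first $h$ coordinates. Its
codimension is at most $c$. It is nonzero, for otherwise
$U\subseteq k[X_{h+1},\ldots,X_m]$, contradicting the minimality of $W(I)$. By
requiring $\dim V'-1$ coordinates to vanish, we find a nonzero vector
$(\lambda_1,\ldots,\lambda_h)\in V'$ with at most $c+1$ nonzero entries. Lift it to
$\sigma\in V$. Then
\[
g_\sigma=\sum_{j=1}^ha_j^q\,T(\lambda_j).
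\]
The elements $a_1^q,\ldots,a_h^q$ are linearly independent over $k^q$, so
$\sum_j\lambda_j\otimes a_j^q\neq0$ in $k\otimes_{k^q}K$. By (\ref{tensor}), Lemma
\ref{rank} applies to this sum, with $\rho\leq c+1$. By (\ref{high}) and Lemma
\ref{digits}, we conclude that $c+1\geq d_p+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
By Lemma \ref{reduction} and Proposition \ref{additive}, the sequence of
nonnegative integers $\eb_{x_i}$ is nonincreasing. Its first term is at most $d_p$.
So Theorem \ref{main} applies at every step, and $\eb_{x_i}$ drops by at least two
whenever (\ref{seq}) leaves the directrix.
\end{proof}

\begin{rem}
For an arbitrary near point, (\ref{high}) holds with $q$ in place of $q+1$. The sum
of the digits is then at least $p$, and $\mathrm{wt}(\alpha)\geq2p$. The same proof
thus recovers the bound of Hironaka and Mizutani: a near point lies on the
directrix if $\eb_x-e_x\leq2p-2$.
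\end{rem}

\section{Examples, proof of Theorems \ref{sharp} and \ref{infinite}.}

We use two standard facts about hypersurfaces in regular schemes. A regular,
nowhere dense center is permissible if and only if the multiplicity is constant
along it. The Hilbert function is determined by the dimension and the multiplicity.

\subsection{A ridge-near point outside the directrix.}

\begin{nota}\label{example}
Let $\alpha:=(p-1,2)$ if $p$ is odd, and $\alpha:=(1,1,1)$ if $p=2$. Let $r$ be the
number of its components and $\mathbf{e}_1,\ldots,\mathbf{e}_r$ be the standard
basis of $\N^r$. Set
\[
A:=\{\beta\in\N^r:\beta\leq\alpha,\ \beta\neq\alpha\}.
\]
Then $|\alpha|=p+1$, and $A$ has $d_p+1$ elements.

Let $R\supseteq\F_p$ be a regular local ring with residue field $k$ and with regular
system of parameters (r.s.p.) $(X_\beta)_{\beta\in A}$, possibly followed by one
more parameter $y$. Let $b_1,\ldots,b_r\in R$ have $p$-independent residues. We set
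\[
c_\beta:=\binom{\alpha}{\beta}(-b)^{\alpha-\beta},\qquad
Q:=\sum_{\beta\in A}c_\beta X_\beta^p,\qquad u:=X_0.
\]
\end{nota}

All components of $\alpha$ are smaller than $p$. Hence $1$ and the residues of the
$c_\beta$, $\beta\in A$, are linearly independent over $k^p$. The coefficients of
an additive form of degree $p$ in $k[W]$ span a $k^p$-vector space of dimension at
most $\dim W$. So the initial form $\sigma$ of $z^p+Q$ satisfies
\begin{equation}\label{fulldirectrix}
W((\sigma))=\langle\, \ini z,\ \ini X_\beta\ (\beta\in A)\,\rangle.
\end{equation}
The cone $\sigma=0$ is its own ridge.

In the $u$-chart of the blowing up of $R$ along its maximal ideal, let
\[
\eta_j:=\frac{X_{\mathbf{e}_j}}{u},\qquad v_j:=\eta_j^p-b_j,\qquad
w_\beta:=\frac{X_\beta}{u}-\eta^\beta,\qquad y':=\frac{y}{u}.
\]
Here $1\leq j\leq r$ and $\beta\in A':=\{\beta\in A:|\beta|\geq2\}$. The elements
$u,v_j,w_\beta$, together with $y'$ if $y$ is present, generate a maximal ideal with
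residue field $k(b_1^{1/p},\ldots,b_r^{1/p})$. Their number is $\dim R$, so they
form a r.s.p. of the corresponding local ring $R'$.

\begin{lem}\label{computation}
There is an expansion $u^{-p}Q=\theta^p+g$, with $\theta\in R'$ and
\begin{equation}\label{g}
g=v^\alpha+\sum_{\beta\in A'}\ell_\beta(v)\,w_\beta^p.
\end{equation}
Here the $\ell_\beta$ are linear forms with coefficients in $R'$. For
$\beta_0:=\alpha-\mathbf{e}_1\in A'$, one may take $\ell_{\beta_0}(v)=-v_1$.
\end{lem}

\begin{proof}
By the binomial formula,
$\sum_{\beta\in A}c_\beta\eta^{p\beta}=v^\alpha-\eta^{p\alpha}$. Hence
\[
u^{-p}Q=v^\alpha-\eta^{p\alpha}+\sum_{\beta\in A'}c_\beta w_\beta^p.
\]
Let $\gamma_\beta:=\binom{\alpha}{\beta}(-\eta)^{\alpha-\beta}$. Then
$c_\beta-\gamma_\beta^p\in(v_1,\ldots,v_r)$, and we write it as $\ell_\beta(v)$. The
required expansion holds with
$\theta:=-\eta^\alpha+\sum_{\beta\in A'}\gamma_\beta w_\beta$. Finally
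$|\beta_0|=p\geq2$, and $c_{\beta_0}-\gamma_{\beta_0}^p=\alpha_1v_1=-v_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $R$ be the local ring of $\F_p(b_1,\ldots,b_r)[X_\beta,\ \beta\in A]$ at the
origin. Let $\X$ be defined by $z^p+Q$, and let $x$ be its closed point. Then
$\dim\X=\eb_x=d_p+1$, and $e_x=0$ by (\ref{fulldirectrix}). So no point of the
blowing up along $x$ lies on the directrix.

By Lemma \ref{computation}, this blowing up has equation ${z'}^p+g$ above $R'$,
where $z':=z/u+\theta$. Let $x'$ be the point above the maximal ideal of $R'$. Since
$g$ has order at least $p+1$, the tangent cone at $x'$ is a hyperplane counted $p$
times. Hence $x'$ is near $x$, and $\eb_{x'}=d_p+1$. This proves (i). The
coefficients of $\sigma$ are $p$-th powers in $k(x')$, which proves (ii).

In mixed characteristic, take instead the localization $R$ of
\[
\Z[b_1,\ldots,b_r][X_\beta,\ \beta\in A]/(p-u^{p+1})
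\]
at the ideal $(X_\beta)_{\beta\in A}$. It is regular and flat over $\Z$, with r.s.p.
$(X_\beta)_{\beta\in A}$ and the same residue field as before. The above identities
hold modulo $p=u^{p+1}$, which has order $p+1$ at $x'$. So both tangent cones are
unchanged.
\end{proof}

\subsection{An infinite near sequence.}

\begin{defn}
A singularity $(\X,x)$ satisfies condition $(*)$ if it is of the form
\[
\X=\Spec\bigl(R[z]/(z^p+u^{2p^2}y)\bigr),
\]
where:
\begin{itemize}
\item[(i)] $R$ is a regular local ring of dimension $d_p+2$, essentially of finite
type over $\F_p$, and $(u,y)$ is part of a r.s.p. of $R$;
\item[(ii)] the residue field of $R$ is a rational function field in $r$ variables
over $\F_p$.
\end{itemize}
\end{defn}

Such singularities exist, as one sees by localizing a polynomial ring. They are
integral, because $y$ is not a $p$-th power.

\begin{prop}\label{loop}
Assume that $(\X,x)$ satisfies $(*)$. There is a finite near sequence starting at
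$(\X,x)$ which leaves the directrix and whose last term satisfies $(*)$. All its
terms are hypersurface singularities of dimension $d_p+2$.
\end{prop}

\begin{proof}
Complete $(u,y)$ to a r.s.p. $((X_\beta)_{\beta\in A},y)$ with $X_0=u$. Choose
$b_1,\ldots,b_r\in R$ whose residues generate the residue field, and define $Q$ as
in Notation \ref{example}. Each point chosen below is closed in its fiber and has
multiplicity $p$, so it is near the previous one.

\smallskip

\noindent{\it Step 1: producing the form $Q$.} Let $z_i:=z/u^i$ and
$y_i:=(y-Q)/u^i$. For $0\leq i\leq2p$, consider the hypersurface
\begin{equation}\label{step1}
z_i^p+u^{p(2p-i)}(Q+u^iy_i)=0
\end{equation}
at the point with parameters $(z_i,(X_\beta)_{\beta\in A},y_i)$. For $i=0$, this is
$(\X,x)$. For $i<2p$, the equation has order $p$ along $V(z_i,u,y_i)$, so this
center is permissible. The origin of the $u$-chart of its blowing up is given by
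(\ref{step1}) with $i+1$ in place of $i$. After $2p$ steps, and after renaming the
variables and the base ring, we reach
\[
z^p+Q+u^{2p}y=0.
\]

\noindent{\it Step 2: leaving the directrix.} The initial form is now that of
$z^p+Q$. Blow up the closed point, and take the point above the maximal ideal of
$R'$. It belongs to the $u$-chart, so it does not lie on the directrix by
(\ref{fulldirectrix}). By Lemma \ref{computation}, the new equation is
\[
{z'}^p+G(u,v,w)=0,\qquad
G:=v^\alpha+\sum_{\beta\in A'}\ell_\beta(v)\,w_\beta^p+y'u^{p+1}.
\]
We view $G$ as a form of degree $p+1$ in $Y:=(u,v,w)$ with coefficients in $R'$.
The residue field of $R'$ is $\F_p(b_1^{1/p},\ldots,b_r^{1/p})$.

\smallskip

\noindent{\it Step 3: returning to $(*)$.} Let $Y^{(i)}:=Y/{y'}^i$ and
$z^{(i)}:=z'/{y'}^i$. We perform $2p^2$ blowing ups at closed points, always in the
$y'$-chart. After $i$ of them, the equation is
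\[
(z^{(i)})^p+{y'}^i\,G(Y^{(i)})=0.
\]
For $i<2p^2$, we take the origin of the chart. For $i=2p^2$, we take the point of
the exceptional divisor where $w^{(i)}_{\beta_0}=1$, and where $z^{(i)}$ and all
other components of $Y^{(i)}$ vanish. The residue field does not change.

Let $(R'',\m'')$ be the base ring at this last point. Since
$\ell_{\beta_0}(v)=-v_1$, we have
\[
y'':=G(Y^{(2p^2)})\equiv-v_1^{(2p^2)}\ \bmod{\m''}^2.
\]
Hence $(y',y'')$ is part of a r.s.p. of $R''$. The equation is
$(z^{(2p^2)})^p+{y'}^{2p^2}y''=0$, so $(*)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Iterating Proposition \ref{loop} gives the required sequence. Along it, $\iota$ is
nonincreasing with values in a well ordered set, hence eventually constant. Any
sufficiently late step which leaves the directrix then has $\iota(x')=\iota(x)$.
\end{proof}

Theorems \ref{main} and \ref{sharp} settle the problem for the ridge in every
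dimension. For arbitrary refinements of the Hilbert--Samuel function, one dimension
is not covered by our results.

\begin{quest}\label{question}
Can a near sequence of dimension $d_p+1$ and residue characteristic $p$ leave the
directrix infinitely many times?
\end{quest}

By Theorem \ref{main}, such a sequence would have $e_{x_i}=0$ and
$\eb_{x_i}=d_p+1$ for infinitely many $i$.

\begin{thebibliography}{99}

\bibitem{Be} B.~M. Bennett, On the characteristic functions of a local ring,
{\it Ann. of Math.} {\bf 91} (1970), 25--87.

\bibitem{Ber} S.~D. Berman, On the theory of group codes, {\it Cybernetics}
{\bf 3} (1967), no.~1, 25--31.

\bibitem{CJS} V. Cossart, U. Jannsen, S. Saito, {\it Desingularization: Invariants
and Strategy}, Lecture Notes in Math. {\bf 2270}, Springer, 2020.

\bibitem{CPS} V. Cossart, O. Piltant, B. Schober, Fa\^{\i}te du c\^one tangent \`a
une singularit\'e: un th\'eor\`eme oubli\'e, {\it C. R. Math. Acad. Sci. Paris}
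{\bf 355} (2017), 455--459.

\bibitem{D} B. Dietel, {\it A refinement of Hironaka's additive group schemes for
an extended invariant}, Dissertation, Universit\"at Regensburg, 2015.

\bibitem{G1} J. Giraud, {\it \'Etude locale des singularit\'es}, Publ. Math.
d'Orsay {\bf 26}, 1972.

\bibitem{G2} J. Giraud, Contact maximal en caract\'eristique positive, {\it Ann.
Sci. \'Ecole Norm. Sup.} (4) {\bf 8} (1975), 201--234.

\bibitem{H1} H. Hironaka, Resolution of singularities of an algebraic variety over
a field of characteristic zero I, II, {\it Ann. of Math.} {\bf 79} (1964),
109--326.

\bibitem{H2} H. Hironaka, Additive groups associated with points of a projective
space, {\it Ann. of Math.} {\bf 92} (1970), 327--334.

\bibitem{H3} H. Hironaka, Certain numerical characters of singularities, {\it J.
Math. Kyoto Univ.} {\bf 10} (1970), 151--187.

\bibitem{Ma} H. Matsumura, {\it Commutative Ring Theory}, Cambridge Univ. Press,
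1986.

\bibitem{Mi} H. Mizutani, Hironaka's additive group schemes, {\it Nagoya Math. J.}
{\bf 52} (1973), 85--95.

\bibitem{O} T. Oda, Hironaka's additive group scheme, in {\it Number Theory,
Algebraic Geometry and Commutative Algebra, in honor of Y.~Akizuki}, Kinokuniya,
1973, 181--219.

\bibitem{S} B. Singh, Effect of a permissible blowing-up on the local Hilbert
functions, {\it Invent. Math.} {\bf 26} (1974), 201--212.

\end{thebibliography}

\end{document}
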